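# A short proof of Temkin's metric uniformization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temkin proved that a finite morphism of Berkovich curves is radial around any large enough skeleton, that its profile function is piecewise monomial, and that the profile is the Herbrand function of the extension of completed residue fields. We deduce all three statements, in all characteristics, from one identity. An automorphism σ of finite order that preserves a skeleton, and fixes no classical point outside it, moves each such point by the norm of σ−1 at the nearest point of the skeleton.

## 1. The theorem

Let $k$ be an algebraically closed complete non-archimedean field, and let $p\ge1$ be the characteristic exponent of its residue field. A *curve* is a compact connected separated quasi-smooth strictly $k$-analytic curve. For a curve $Y$, put $Y^{\rm hyp}=Y\setminus Y(k)$.

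A *disc* is a space isomorphic to the open unit disc $\mathbb D$. On a disc or annulus with coordinate $t$, the *radius* of a point $w$ is $\rho(w)=\inf_{c\in k}|t-c|_w$. A function on $Y^{\rm hyp}$ is *piecewise monomial* if, along each interval of $Y$, it is continuous and consists of finitely many pieces $c\rho^e$ with $c\in|k|$ and $e\in\mathbb Q$. The interval may end at points of type 1.

A *skeleton* of $Y$ is a finite connected subgraph $\Gamma$, with vertices of types 1 and 2, whose complement is a disjoint union of discs. We regard skeleta as subsets, since the choice of vertices plays no role. Let $\pi:Y\to\Gamma$ be the retraction. For $a\in Y(k)\setminus\Gamma$, let $D_a$ be the component of $Y\setminus\Gamma$ containing $a$. Let $a_r$ be the point of radius $r$ on $[a,\pi(a)]$, so that $a_0=a$ and $a_1=\pi(a)$.

Let $f:Y\to X$ be a finite morphism of curves, of inseparable degree $q_f$. Its *multiplicity* $n_f(y)$ is the ramification index if $y\in Y(k)$, and $[\mathcal H(y):\mathcal H(f(y))]$ otherwise. A *skeleton of $f$* is a pair of skeleta with $\Gamma_Y=f^{-1}(\Gamma_X)$ and $n_f=q_f$ on $Y(k)\setminus\Gamma_Y$. Given one, the maps $D_a\to D_{f(a)}$ are finite, and
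$$f(a_r)=f(a)_{f_a(r)}$$
for an increasing homeomorphism $f_a$ of $[0,1]$. The skeleton is *radializing* if $f_a$ depends only on $\pi(a)$. If $k$ is trivially valued, then simply $f_a(r)=r^{q_f}$. We assume from now on that the valuation is nontrivial.

We call $f$ *normal* if the extension of function fields is normal, that is, if $f$ is a radicial morphism followed by a ramified Galois covering. We call $f$ *residually tame* if all extensions $\mathcal H(y)/\mathcal H(f(y))$ are tame.

For a finite Galois extension $N/K$ of complete fields over $k$, the *Herbrand function* is
$$\varphi_{N/K}(r)=\prod_{\sigma\in{\rm Gal}(N/K)}\max(r,\|\sigma-1\|),\qquad \|\sigma-1\|=\sup_{|F|\le1}|\sigma F-F|.$$
Its slopes are the orders of the ramification groups. (Slopes are always logarithmic.) For a separable extension $L/K$ with Galois closure $N$, one sets $\varphi_{L/K}=\varphi_{N/K}\circ\varphi_{N/L}^{-1}$.

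**Theorem** (Temkin [T]). *Let $f:Y\to X$ be a finite morphism of curves of degree $n$, and let $g=f\circ h:Z\to Y\to X$ be its normal closure. There are homeomorphisms $\varphi_y$ of $[0,1]$, for $y\in Y^{\rm hyp}$, with the following properties.*

**(A)** *The morphism $g$ has a skeleton. For every skeleton $(\Gamma_Z,\Gamma_X)$ of $g$, the pair $(h(\Gamma_Z),\Gamma_X)$ is a radializing skeleton of $f$. Any skeleton of $f$ containing a radializing one is radializing. For every radializing skeleton, $f_a=\varphi_{\pi(a)}$.*

**(B)** *We have $\varphi_y(r)=\prod_{j=1}^n\max(r,r_j(y))$, where $0=r_1\le\dots\le r_n\le1$ are piecewise monomial on $Y^{\rm hyp}$. Thus $(y,r)\mapsto\varphi_y(r)$ is piecewise monomial. Its exponents are integers.*

**(C)** *The sets $\{n_f\ge j\}$ are radial around every radializing skeleton. Precisely, for $w\notin\Gamma_Y$ and $1\le j\le n$, we have $n_f(w)\ge j$ if and only if $\rho(w)\ge r_j(\pi(w))$. Moreover, $n_f(w)$ is a power of $p$ and is at most $n_f(\pi(w))$.*

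**(D)** *If $f$ is generically étale, then $\varphi_y=\varphi_{\mathcal H(y)/\mathcal H(f(y))}$ for all $y\in Y^{\rm hyp}$.*

**(E)** *If $f$ is normal, residually tame, or of degree $p$, then every skeleton of $f$ is radializing.*

### Previous proofs

Temkin first treats tame coverings and coverings of degree $p$, using the different function of [CTT]. He reduces the Galois case to these by Sylow subgroups and towers of degree $p$. This reduction is made three times: on one disc, to compare the discs attached to one point, and along an edge. For (D), he develops ramification theory for "almost monogeneous" extensions and checks that it applies to points of types 2, 3 and 4.

Later approaches use more machinery. Welliaveetil [W] proves radiality for projective curves, also in families, by Hrushovski–Loeser theory. Cubides Kovacsics and Poineau [CP] recover the radiality of the multiplicity loci by model theory. For étale morphisms in characteristic zero, Baldassarri and Bojković [BB] identify radializing skeleta with the controlling graphs of a $p$-adic differential equation. Temkin's proof is the most elementary one I know, and the only one I know of the whole theorem.

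### What is new

The contribution is the proof. It treats one automorphism at a time, whatever its order. The key step is Lemma 3, which computes the displacement of a classical point as an invariant of the nearest point of the skeleton. Radiality, piecewise monomiality and the Herbrand function are then read from a single formula.

The proof uses no Sylow subgroups, towers, differents, almost monogeneous extensions or model theory. It does not assume simultaneous semistable reduction, or that the image of a skeleton is a skeleton. The tame and degree $p$ cases are corollaries. We also obtain a closed formula (7) for the radii $r_j$, valid for every $f$.

The passage to the normal closure, which is part of the statement, is Temkin's. Measuring ramification by $|\sigma^*t-t|$ on discs and annuli is familiar from Huber [H] and from Hurwitz trees [BW]. Using a norm as a coordinate on the quotient of a disc is classical (compare [R]), as is viewing the Herbrand function as a Newton polygon [L]. The coset count leading to (7) is modelled on [S, IV §3]. No result of [T] or [CTT] is used.

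## 2. Standard facts

We use only the following general facts; see [B, Ch. 3–4], [BGR], [BPR] and [D]. A *branch* at a point is a germ of an interval starting there. The *core* of an annulus is the interval joining its two ends. On the core, $\rho=|t|$.

**(S1) Function fields.** A curve $Z$ is affinoid or projective [FM]. Its function field $k(Z)$ is dense in $\mathcal H(z)$ for each $z\in Z^{\rm hyp}$. Normalization in a finite extension of the function field gives a finite morphism of curves. Finite morphisms of curves are flat, open and closed, and preserve types. The multiplicities in each fibre add up to the degree.

The points of a fibre correspond to the extensions of a valuation. So if $g:Z\to X$ is normal, then $G={\rm Aut}(Z/X)$ is transitive on fibres, and $n_g(a)=q_g|G_a|$ for $a\in Z(k)$. If also $q_g=1$ and $z\in Z^{\rm hyp}$, then $\mathcal H(z)=k(Z)\mathcal H(g(z))$ is Galois over $\mathcal H(g(z))$, and its group is the stabilizer $G_z$.

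One can *localize* a finite $f$ at $y$: replace $X$ by a small connected strictly affinoid neighbourhood of $f(y)$, and $Y$ by the component of its preimage containing $y$. Then $y$ is alone in its fibre. In particular, $n_f\le n_f(y)$ near $y$.

**(S2) Semistable reduction for one curve.** For every sufficiently large finite set $V$ of points of types 1 and 2, the complement of the union of all discs disjoint from $V$ is a skeleton. A point of type 1 or 4 lies in a disc and has one branch. A point of type 3 lies on the core of an open annulus and has two branches.

The branches at a point $z$ of type 2 inject, functorially, into the set of places of the residue field of $\mathcal H(z)$. Suppose that $t\in k(Z)$, with $|t|_z=1$, reduces to a uniformizer at the place of a branch. Then that branch is represented by the core of an open annulus with coordinate $t$.

**(S3) Newton polygons.** The absolute value of an analytic function is piecewise monomial. A function without zeros on a disc has constant absolute value. A finite morphism maps the branches at a point onto the branches at its image, by a monomial homeomorphism on each.

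A series $\sum_{j\ge1}c_jt^j$ defines a finite map $\mathbb D\to\mathbb D$ of degree $m$ if and only if $\psi(r)=\max_j|c_j|r^j$ equals $r^m$ for $r<1$ near $1$. It then maps the closed disc $\{|t|\le r\}$ onto the closed disc of radius $\psi(r)$. The degree of this map, which is also the multiplicity at the maximal point, is the right slope of $\psi$ at $r$.

## 3. One automorphism

Let $\sigma$ be an automorphism of finite order of a curve $Z$, and let $z\in Z^{\rm hyp}$. Put $i_\sigma(z)=1$ if $\sigma z\ne z$. If $\sigma z=z$, then $\sigma^*$ is an isometry of $\mathcal H(z)$, and we put
$$i_\sigma(z)=\|\sigma^*-1\|=\sup_{F\in\mathcal H(z)^\times}|\sigma^*F/F-1|\ \le 1.$$
The two expressions agree because $|k^\times|$ is dense. The supremum may be taken over any dense subfield.

**Lemma 1.** *If $\sigma z=z$ and $z$ lies in a disc or annulus with coordinate $t$, then $i_\sigma(z)=|\sigma^*t-t|_z/\rho(z)$.*

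*Proof.* Call the right side $\varepsilon$. It is the supremum of $|\sigma^*F/F-1|_z$ over the functions $F=t-c$ with $c\in k$. The $F$ with $|\sigma^*F/F-1|_z\le\varepsilon$ form a multiplicative group. This group contains $k^\times$ and all $t-c$, so it contains $k(t)^\times$, which is dense in $\mathcal H(z)^\times$. ∎

**Lemma 2.** *The function $i_\sigma$ is piecewise monomial. In particular, it is continuous along intervals.*

*Proof.* By compactness, it suffices to treat a sufficiently short segment $J=[z,z']$ in each branch at each point $z\in Z$. If $\sigma z\neq z$, then $i_\sigma=1$ near $z$. So assume $\sigma z=z$. If $\sigma$ preserves the branch, then it fixes $J$ pointwise, because a germ of an increasing homeomorphism of finite order is the identity.

*Case 1: $z$ has type 2 and $\sigma$ moves the branch.* Then $\sigma$ moves every point of $(z,z']$. It also moves a place of the residue field of $\mathcal H(z)$, so it acts nontrivially on that field. Hence $i_\sigma=1$ on all of $J$.

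*Case 2: $z$ has type 2 and $\sigma$ preserves the branch.* Take $t$ as in (S2). By Lemma 1, for $w\in(z,z']$ and $F\in k(Z)^\times$,
$$|\sigma^*F/F-1|_w\le i_\sigma(w)=|\sigma^*t/t-1|_w .$$
Let $w\to z$ in the two outer terms. This shows that $F=t$ attains the supremum at $z$ as well. Hence $i_\sigma=|\sigma^*t/t-1|$ on all of $J$.

*Case 3: $z$ has type 1, 3 or 4.* Then $z$ lies in a disc, or on the core of an annulus, with coordinate $t$. We claim that $\sigma$ preserves the branch. Only type 3 needs an argument. There $|\sigma^*t|_z=|t|_z\notin|k^\times|$, so the dominant term of $\sigma^*t$ at $z$ is $ct$ with $|c|=1$. Thus $\sigma$ preserves the unique branch along which $|t|$ increases, and hence both branches. Lemma 1 now gives $i_\sigma=|\sigma^*t-t|/\rho$ on $J\cap Z^{\rm hyp}$. ∎

Given a skeleton $\Gamma$ and points $a,b\in Z(k)\setminus\Gamma$, put $d(a,b)=1$ if $D_a\ne D_b$. Otherwise put $d(a,b)=|t(a)-t(b)|$, where $t$ is any coordinate on $D_a$.

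**Lemma 3** (displacement). *Let $\Gamma$ be a $\sigma$-stable skeleton containing all fixed points of $\sigma$ in $Z(k)$. Then for every $a\in Z(k)\setminus\Gamma$,*
$$d(a,\sigma a)=i_\sigma(\pi(a)).\tag{1}$$

*Proof.* If $\sigma D_a\ne D_a$, then $i_\sigma(a_r)=1=d(a,\sigma a)$ for $0<r<1$.

If $\sigma D_a=D_a$, let $t$ be a coordinate on $D_a$. The function $\sigma^*t-t$ has no zero on $D_a$, so its absolute value is the constant $d=d(a,\sigma a)<1$. For $d<r<1$ we have $\sigma(a_r)=(\sigma a)_r=a_r$, and Lemma 1 gives $i_\sigma(a_r)=d/r$.

In both cases, let $r\to1$ and apply Lemma 2. ∎

Formula (1) also holds for $\sigma=1$, when both sides are $0$.

## 4. Normal coverings

Let $g:Z\to X$ be normal, with group $G$. Call a skeleton $\Gamma$ of $Z$ *admissible* if it is $G$-stable and $G$ acts freely on $Z(k)\setminus\Gamma$.

Each $\sigma\ne1$ fixes only finitely many points of $Z(k)$. Taking $V$ in (S2) to be $G$-stable and to contain these points, we get arbitrarily large admissible skeleta. By (S1), if $(\Gamma_Z,\Gamma_X)$ is a skeleton of $g$, then $\Gamma_Z$ is admissible.

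For $z\in Z^{\rm hyp}$ put
$$\Phi^g_z(r)=\prod_{\sigma\in G}\max(r,i_\sigma(z))^{q_g}.\tag{2}$$
Since $i_1=0$, this is an increasing homeomorphism of $[0,1]$. It depends only on the $G$-orbit of $z$, because $i_{\tau\sigma\tau^{-1}}(\tau z)=i_\sigma(z)$.

**Lemma 4.** *If $\Gamma$ is admissible, then $(\Gamma,g(\Gamma))$ is a skeleton of $g$, and $g_a=\Phi^g_{\pi(a)}$ for all $a\in Z(k)\setminus\Gamma$.*

*Proof.* By (S1), $\Gamma=g^{-1}(g(\Gamma))$ and $n_g=q_g$ on $Z(k)\setminus\Gamma$. The set $g(\Gamma)=\Gamma/G$ is a finite connected graph with vertices of types 1 and 2. (By Case 3 above, no edge is folded at a point of type 3.)

Let $D=D_a$, let $S\subset G$ be its stabilizer, and let $D'=g(D)$. Since $g$ is open and closed, $D'$ is a component of $X\setminus g(\Gamma)$, and every component arises in this way. The fibres of $D(k)\to D'(k)$ are free $S$-orbits, so $D\to D'$ is finite flat of degree $m=q_g|S|$.

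Take a coordinate $t$ on $D$ with $t(a)=0$, and let $u\in\mathcal O(D')$ be its norm. Evaluating at $k$-points shows that $g^*u=\prod_{\sigma\in S}(\sigma^*t)^{q_g}$. Each $\sigma^*t$ is a coordinate on $D$, and its absolute value at $a$ is $d(a,\sigma a)$. Therefore
$$|g^*u|_{a_r}=\prod_{\sigma\in S}\max(r,d(a,\sigma a))^{q_g}.\tag{3}$$

This equals $r^m$ for $r$ near $1$, so $u\circ g:D\to\mathbb D$ is finite of degree $m$. Since $D\to D'$ is finite and surjective, $u:D'\to\mathbb D$ is proper with finite fibres, hence finite. Its degree is $m/m=1$, so it is an isomorphism. Thus $g(\Gamma)$ is a skeleton.

Now $u$ is a coordinate on $D'$ vanishing at $g(a)$, so (3) equals $g_a(r)$. We may extend the product to all $\sigma\in G$, since the new factors are $1$. By (1), the result is $\Phi^g_{\pi(a)}(r)$. ∎

## 5. Proof of the theorem

Both $g$ and $h$ are normal. Let $G\supset H$ be their groups. For $y\in Y^{\rm hyp}$, choose $z\in h^{-1}(y)$ and define
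$$\varphi_y=\Phi^g_z\circ(\Phi^h_z)^{-1}.\tag{4}$$
This is independent of $z$, because $H$ is transitive on $h^{-1}(y)$.

### Proof of (A)

Let $\Gamma$ be admissible for $G$. Then it is admissible for $H$. By Lemma 4, $(\Gamma,g(\Gamma))$ and $(\Gamma,h(\Gamma))$ are skeleta of $g$ and $h$. Since $h$ is surjective and multiplicities multiply, $(h(\Gamma),g(\Gamma))$ is a skeleton of $f$. For $a\in Y(k)\setminus h(\Gamma)$ and $c\in h^{-1}(a)$, Lemma 4 gives
$$f_a=g_c\circ h_c^{-1}=\varphi_{\pi(a)}.$$
So this skeleton is radializing.

Next, enlarge an arbitrary skeleton of $f$, and use primes for the larger one. If $\pi'(a)=a_s$, then rescaling the two discs gives
$$f'_a(r)=f_a(rs)/f_a(s).\tag{5}$$
The point $\pi'(a)$ determines $s$ and $\pi(a)$. So enlarging a radializing skeleton gives a radializing one.

Finally, fix any skeleton $(\Gamma_Y,\Gamma_X)$ of $f$ and a point $y=a_s$ of type 2, where $0<s\le 1$. Choose an admissible $\Gamma$ so large that $h(\Gamma)$ contains $y$ and $\Gamma_Y$. Then (5) gives
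$$\varphi_y(r)=f_b(rs)/f_b(s)\tag{6}$$
for all $b$ with $b_s=y$, except those in finitely many of the infinitely many branches at $y$. Taking $s=1$ shows that $f_a=\varphi_{\pi(a)}$ for every radializing skeleton. ∎

### Proof of (B)

Fix $z$ over $y$. By the ultrametric inequality, $G(r)=\{\sigma\in G:i_\sigma(z)\le r\}$ is a subgroup. For a coset $C\in G/H$, the function
$$P_C(r)=\prod_{\sigma\in C}\max(r,i_\sigma(z))^{q_h}$$
has right slope $q_h|C\cap G(r)|$. This slope is $0$ until $G(r)$ meets $C$. From then on it is $q_h|H\cap G(r)|$, the slope of $\Phi^h_z$. Both functions equal $1$ at $1$, so $P_C=\max(\Phi^h_z,P_C(0))$. Since $\Phi^g_z=\prod_CP_C^{q_f}$, we obtain
$$\varphi_y(r)=\prod_{C\in G/H}\max\Big(r,\ \prod_{\sigma\in C}i_\sigma(z)^{q_h}\Big)^{q_f}.\tag{7}$$

Let $r_1(y)\le\dots\le r_n(y)$ be the inner products, each repeated $q_f$ times. By Lemma 2 they are piecewise monomial in $z$. By (S3), each branch of $Y$ is the monomial image of a branch of $Z$. Hence, by compactness of intervals, they are piecewise monomial in $y$.

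It remains to check that $\varphi_y(r)$ has integer exponents in $y$. It suffices to do this on small open segments $e$ inside edges of radializing skeleta, where $\pi^{-1}(e)$ and $\pi^{-1}(f(e))$ are annuli. In coordinates, $f$ is a Laurent series $u(t)$. Write $u(t+T)=\sum_j u_j(t)T^j$. The slopes of $f_a$ are at most $n$, so
$$f_a(r)=\max_{1\le j\le n}|t^ju_j/u|_a\,r^j .$$
For $y\in e$ of type 2, choose $a\in\pi^{-1}(y)$ so that no nonzero $u_j$ with $j\le n$ vanishes on $D_a$. This gives $\varphi_y(r)=\max_j|t^ju_j/u|_y\,r^j$, which has integer exponents. ∎

### Proof of (C)

Put $y=\pi(w)$. We claim that $n_f(w)$ is the right slope of $\varphi_y$ at $\rho(w)$. For $w=a_r$, this follows from (S3) and (A).

A point $w$ of type 4 is the intersection of nested closed discs $E$ whose radii decrease to $\rho(w)$. For small $E$, it is the only preimage of $f(w)$ in $E$, so $n_f(w)=\deg(E\to f(E))$. The claim follows again from (S3).

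By (B), this slope is $\#\{j:r_j(y)\le\rho(w)\}$, which proves the first assertion. In particular, $n_f$ is nondecreasing along $[w,y)$, so $n_f(w)\le n_f(y)$ by (S1).

By (4), the slope also equals $q_f|G(s)|/|H\cap G(s)|$ for some $s<1$. So it suffices to show that $G(s)$ is a $p$-group. Suppose $\sigma\in G(s)$ has order $\ell$ with $|\ell|=1$, and write $\sigma^*=1+\Delta$ on $\mathcal H(z)$. Expanding $(1+\Delta)^\ell=1$ gives $\|\Delta\|\le\|\Delta\|^2$. Since $\|\Delta\|<1$, we get $\Delta=0$ and $\sigma=1$. ∎

### Proof of (D)

Localizing $f$ at $y$ does not change $\varphi_y$. For $y$ of type 2, this holds because $\varphi_y=f_a$ on all but finitely many of the discs attached to $y$, and any neighbourhood of $y$ contains all but finitely many of them. For other $y$ it follows by continuity along intervals, from (B).

So assume that $y$ is the only preimage of $x=f(y)$. Then the minimal polynomial of a primitive element of $k(Y)/k(X)$ stays irreducible over $\mathcal H(x)$. One of its roots generates $\mathcal H(y)$, and all of them together generate $\mathcal H(z)$. Thus $\mathcal H(z)$ is the Galois closure of $\mathcal H(y)/\mathcal H(x)$.

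In (2) we now have $q_g=q_h=1$, and the factors with $\sigma z\ne z$ equal $1$. By (S1), this means that
$$\Phi^g_z=\varphi_{\mathcal H(z)/\mathcal H(x)},\qquad \Phi^h_z=\varphi_{\mathcal H(z)/\mathcal H(y)}.$$
So (4) is the definition of $\varphi_{\mathcal H(y)/\mathcal H(x)}$. ∎

### Proof of (E)

The normal case is contained in (A), and it includes inseparable morphisms of degree $p$. In the remaining cases $f$ is generically étale. So for any skeleton of $f$, it is étale on each disc $D=D_a$.

Write $f|_D$ in coordinates as $u(t)$, with Taylor coefficients $c_j$ at $a$. Since $u'$ has no zeros, $|u'|$ is a constant $\delta$ on $D$. Thus $|jc_j|\le|c_1|=\delta$ for all $j$.

*Degree $p$.* We have $|c_j|\le\delta$ for $1\le j<p$. Also $|c_j|\le1$ for all $j$, with equality for some $1\le j\le p$. Hence $f_a(r)=\max(\delta r,r^p)$, which is independent of $a\in D(k)$. Letting $s\to1$ in (6) and using (B) gives $f_a=\varphi_{\pi(a)}$.

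*Residually tame.* The Galois closure of a tame extension has trivial wild inertia, so $\|\sigma-1\|=1$ for all $\sigma\neq1$ in its Galois group. By (D), every $\varphi_y$ is the identity. In (6) we have $f_b(s)=f_a(s)$, and $f_b(rs)=\delta rs$ for $s<1$ and small $r$. Hence $f_a(s)=\delta s$. Letting $s\to1$ gives $\delta=1$, so every $f_a$ is the identity. ∎

## References

[B] V. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, AMS, 1990.

[BB] F. Baldassarri and V. Bojković, *Metric uniformization of morphisms of Berkovich curves via p-adic differential equations*, arXiv:1901.07644.

[BGR] S. Bosch, U. Güntzer and R. Remmert, *Non-Archimedean analysis*, Springer, 1984.

[BPR] M. Baker, S. Payne and J. Rabinoff, *On the structure of nonarchimedean analytic curves*, arXiv:1404.0279.

[BW] L. Brewis and S. Wewers, *Artin characters, Hurwitz trees and the lifting problem*, Math. Ann. 345 (2009); arXiv:0810.3603.

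[CP] P. Cubides Kovacsics and J. Poineau, *Definable sets of Berkovich curves*, arXiv:1809.07156.

[CTT] A. Cohen, M. Temkin and D. Trushin, *Morphisms of Berkovich curves and the different function*, Adv. Math. 303 (2016); arXiv:1408.2949.

[D] A. Ducros, *La structure des courbes analytiques*, arXiv:2405.10619.

[FM] J. Fresnel and M. Matignon, *Sur les espaces analytiques quasi-compacts de dimension 1 sur un corps valué complet ultramétrique*, Ann. Mat. Pura Appl. 145 (1986).

[H] R. Huber, *Swan representations associated with rigid analytic curves*, J. reine angew. Math. 537 (2001).

[L] J. Lubin, *Elementary analytic methods in higher ramification theory*, J. Number Theory 133 (2013).

[R] M. Raynaud, *p-groupes et réduction semi-stable des courbes*, in The Grothendieck Festschrift III, Birkhäuser, 1990.

[S] J.-P. Serre, *Local fields*, Springer, 1979.

[T] M. Temkin, *Metric uniformization of morphisms of Berkovich curves*, Adv. Math. 317 (2017); arXiv:1410.6892.

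[W] J. Welliaveetil, *Radiality of definable sets*, arXiv:1801.00550.
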